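\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem*{ques}{Question}
\newtheorem{lemm}{Lemma}[section]

\title{Every association scheme is a subscheme of a separable one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is proved that every association scheme is a subscheme of an association scheme which is determined up to isomorphism by its intersection numbers. We also construct infinitely many primitive symmetric schemes with seven classes which are separable and nonschurian.
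\\
\\
\textbf{Keywords}: Association schemes, separability, schurity, bilinear forms graphs.
\\
\textbf{MSC}: 05E30, 05C60, 20B25.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{coherent configuration} $\X=(\Omega,S)$ is a finite set $\Omega$ with a partition $S$ of $\Omega^2$ into \emph{basis relations}. The diagonal $1_\Omega$ must be a union of basis relations, $S$ must be closed under transposition, and the number $c_{rs}^t$ of points $\gamma$ with $(\alpha,\gamma)\in r$ and $(\gamma,\beta)\in s$ must be the same for all $(\alpha,\beta)\in t$. If $1_\Omega\in S$ then $\X$ is an \emph{association scheme}, or just a scheme. An equivalence relation which is a union of basis relations is a \emph{parabolic}, and the restriction of a scheme to a class of a parabolic is a \emph{subscheme}. Subschemes play the role of subgroups. A scheme is \emph{primitive} if $1_\Omega$ and $\Omega^2$ are its only parabolics. Our general reference is~\cite{CP}.

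A coherent configuration is \emph{schurian} if its basis relations are the orbits of its automorphism group on pairs. An \emph{algebraic isomorphism} is a bijection between the basis relations of two coherent configurations which preserves the intersection numbers $c_{rs}^t$. If each algebraic isomorphism defined on $\X$ comes from a bijection of points then $\X$ is \emph{separable}. Thus a schurian configuration is determined by a group, and a separable one is determined by its parameters.

Many sufficient conditions for one of these properties also give the other (see, e.g., \cite{MP,HKP}). Chen and Ponomarenko asked whether there are infinitely many separable configurations which are not schurian~\cite[p.~65]{CP}. Ryabov~\cite{Ry} found such schemes of degree $4p^2$ for all primes $p\geq 5$. They are imprimitive, and their rank grows with $p$. Inhomogeneous examples of a similar nature appear, in the language of counting logic, in the work of Kiefer, Schweitzer, and Selman~\cite{KSS}. These examples do not show how much structure separability forces. Every subscheme of a schurian scheme is schurian, so one may ask the following.

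\begin{ques}
Which schemes are subschemes of separable schemes? Can separability without schurity occur in an infinite family of primitive schemes of bounded rank?
\end{ques}

Our main result says that there are no restrictions on subschemes.

\begin{theo}\label{main}
Let $\X$ be an association scheme of degree $n$. Then there is a separable association scheme $\Y$ of degree at most $2^{n^{O(1)}}$ with a parabolic such that the subscheme on each of its classes is isomorphic to $\X$. Moreover, no two points of such a class lie in the same orbit of $\aut(\Y)$.
\end{theo}

Consequently, a property which is inherited by subschemes holds for all separable schemes only if it holds for all schemes. For instance, the scheme of any strongly regular graph lies in a scheme whose intersection numbers single out this graph among all graphs with the same parameters. The scheme $\Y$ is nonschurian whenever $n\geq 2$.

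The second part of the question has a positive answer, even for symmetric schemes.

\begin{theo}\label{prim}
Let $\ell,m\geq 6$ and $q=2^\ell$. There is a primitive symmetric Cayley scheme of degree $q^{3m}$ with seven classes which is separable and nonschurian. One of its basis relations splits into at least $(q-2)(q-4)/(168\ell)$ orbits of the automorphism group.
\end{theo}

The main step towards Theorem~\ref{main} is a construction which takes a system of linear equations over $\F_2$ defined on a coherent configuration and enlarges the configuration. The new intersection numbers force the system to be solvable, although the old basis relations are not refined. We apply it to a system whose solutions describe isomorphisms to $\X$. The labels used in this system are Cai--F\"urer--Immerman gadgets~\cite{CFI} in the rigid form due to Gurevich and Shelah~\cite{GS}; it is well known that linear equations can compare such gadgets (see~\cite{DGHL}). The schemes in Theorem~\ref{prim} are $q$-analogs of Eberhard's Hamming sandwiches~\cite{Eb}. We use two characterization theorems for distance-regular graphs, due to Egawa~\cite{Eg} and Metsch~\cite{Me}.

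We do not know whether the degree of $\Y$ can be made polynomial in $n$, or whether $\Y$ can be taken commutative when $\X$ is commutative.

\section{Construction}

By a \emph{relation} of a coherent configuration we mean a union of basis relations. We write $r(\alpha,\beta)$ for the basis relation containing $(\alpha,\beta)$, $s^*$ for the transpose of $s$, and $\alpha s=\{\beta:(\alpha,\beta)\in s\}$. The configuration \emph{generated} by some binary relations is their coherent closure. An algebraic isomorphism $\varphi$ extends to relations, unions of fibers, and adjacency algebras. It preserves cardinalities and induces algebraic isomorphisms of restrictions and quotients~\cite{CP}. We need two more standard facts.

\smallskip
$(F1)$ Consider a first-order formula with counting quantifiers which uses only three variables and has at most two free ones. From relations $t_1,\ldots,t_k$ of a coherent configuration it defines another relation, and $\varphi$ takes this to the relation defined by the same formula from $t_1^\varphi,\ldots,t_k^\varphi$. In particular, three-variable statements are preserved by $\varphi$. This follows by induction, since counting the values of the third variable amounts to adding intersection numbers (cf.~\cite{CFI}).

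\smallskip
$(F2)$ If a bijection of points takes every generator $t$ to $t^\varphi$ then it induces $\varphi$. Indeed, the matrices on which it agrees with $\varphi$ form a coherent algebra.

\smallskip
Theorem~\ref{main} is trivial for $n=1$. Fix a scheme $\X=(\Omega,S)$ of degree $n\geq 2$. We enlarge it to coherent configurations $\B_0$, $\B$, $\D$ in turn, and then obtain $\Y$ from $\D$.

\subsection{Labels}
Let $P$ and $\mathcal{L}$ be the sets of points and lines of an affine space of positive even dimension over $\F_3$. Define
$$\partial:\F_2^P\to\F_2^{\mathcal{L}},\qquad (\partial z)(L)=\sum_{p\in L}z_p.$$
This map is injective. Indeed, the number $(|P|-1)/2$ of lines through a point $p$ is even. If $\partial z=0$ then adding the equations of these lines gives $\sum_{p'\neq p}z_{p'}=0$. So $z$ is constant, and hence zero. The cokernel of $\partial$ has dimension $|P|(|P|-7)/6$. Take the smallest space for which it has at least $n$ elements, and choose vectors $\theta_x\in\F_2^{\mathcal{L}}$, $x\in\Omega$, which are pairwise distinct modulo the image of $\partial$.

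A \emph{name} is a subset of $P$ which is empty, a single point, or a line. Consider the triples $(x,N,w)$, where $x\in\Omega$, $N$ is a name, $w\in\F_2^N$, and
$$\sum_{p\in N}w_p=\theta_x(N)\quad\text{if $N$ is a line}.$$
Identify the triples having the empty name with the points of $\Omega$. Let $\B_0=\B_0(\X,\theta)$ be the coherent configuration on the set of all triples generated by $S$ and the maps
$$\rho_{N,N'}:(x,N,w)\mapsto(x,N',w|_{N'}),\qquad N'\subseteq N.$$

\begin{lemm}\label{labels}
The set $\Omega$ is a fiber of $\B_0$, and the restriction of $\B_0$ to it is $\X$.
\end{lemm}

\begin{proof}
Color the pair of points $\alpha=(x,N,w)$ and $\beta=(y,N',w')$ by $r(x,y)$, $N$, $N'$, and, if $x=y$, by the restriction of $w+w'$ to $N\cap N'$. The generators are unions of color classes, so it suffices to show that this coloring is coherent.

Let us count the points $\gamma=(z,N'',w'')$ with given colors of $(\alpha,\gamma)$ and $(\gamma,\beta)$. The number of choices for $z$ is an intersection number of $\X$. The colors prescribe $w''$ on $N''\cap N$ if $z=x$, and on $N''\cap N'$ if $z=y$. Whether these prescriptions are compatible depends only on the three colors. Suppose that $N''$ is a line. If one prescription covers $N''$ then the parity condition on $w''$ holds automatically, because the prescribed difference has even weight. Otherwise at most two entries of $w''$ are prescribed. In all cases, the number of choices for $w''$ depends only on the colors.
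\end{proof}

\subsection{Linear system}
Introduce unknowns $a(x,i)$ and $b(\xi,i)$ over $\F_2$, where $x,i\in\Omega$ and $\xi=(x,p,w)$ is a point of $\B_0$ whose name is a single point $p$. Put $\bar\xi=(x,p,w+1)$. Consider the equations
\begin{align}
\sum_{i\in\Omega}a(x,i)&=1,\label{e1}\\
b(\xi,i)+b(\bar\xi,i)+a(x,i)&=0,\label{e2}\\
\sum_{p\in L}b((x,p,w_p),i)+\theta_i(L)\,a(x,i)&=0,\label{e3}\\
\sum_{y\in xs}a(y,j)+\sum_{i:\,(i,j)\in s}a(x,i)&=0.\label{e4}
\end{align}
Eq.~\eqref{e3} is written for every point $(x,L,w)$ with $L\in\mathcal{L}$ and every $i$, and Eq.~\eqref{e4} for all $x,j\in\Omega$ and $s\in S\setminus\{1_\Omega\}$. The system has a solution $u$ given by
$$a(x,i)=\delta_{xi},\qquad b((x,p,w),i)=\delta_{xi}w.$$

Let $V$ and $C$ be the sets of unknowns and equations. We regard $i,j,s,p,L$ as parameters. Fixing them divides the unknowns and equations of each kind into families. Each family is indexed by the points of $\B_0$ with a fixed name, that is, by the points $x$, $\xi$, or $(x,L,w)$. Add these families to $\B_0$ as disjoint copies of the indexing sets. We obtain a coherent configuration $\B$ on a set $\Sigma\supseteq\Omega\cup V\cup C$. The basis relation of a pair records the copies containing its two points and the corresponding basis relation of $\B_0$.

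Let $E\subseteq V\times C$ consist of the pairs $(v,c)$ such that $v$ has coefficient $1$ in $c$, and let $\kappa(c)$ be the right-hand side of $c$. Then $E$ is a relation of $\B$, and $\kappa$ is constant on fibers. We call the elements of $E$ \emph{edges}. For every $x\in V\cup C$, the set $E(x)$ of edges at $x$ is nonempty.

\subsection{Cells}\label{cells}
The next construction uses only $\B$, $V$, $C$, $E$, $\kappa$, and $u$. Informally, every unknown $v$ gets a cycle of three cells. An orientation of a three-element set is carried around this cycle, and it comes back reversed exactly when $u(v)=1$.

A \emph{site} is either an element of $C$ or a pair $(e,j)\in E\times\mathbb{Z}_3$; in the latter case $j$ is its \emph{level}. For $x\in V\cup C$ and $j\in\mathbb{Z}_3$, put
$$I(x,j)=\bigl(E(x)\times\{j,j+1\}\bigr)\cup\bigl(\{x\}\cap C\bigr).$$
The \emph{cell} $\sigma=(x,j)$ is a copy of $\F_3^{I(\sigma)}$. Let $\Gamma$ be the disjoint union of $\Sigma$ and all cells. The following sets of sites are called \emph{checks}:
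\begin{itemize}
\item edge checks $\{(e,j),(e,j+1)\}$, where $e\in E$;
\item variable checks $\{(e,j),(e',j)\}$, where $e\neq e'$ lie in $E(v)$ and $v\in V$;
\item equation checks $\{c\}\cup(E(c)\times\{j\})$, where $c\in C$.
\end{itemize}
Every check is contained in $I(\sigma)$ for exactly two cells $\sigma$. These are $(v,j)$ and $(c,j)$ for the edge check with $e=(v,c)$, and have the form $(x,j-1)$ and $(x,j)$ for the other checks.

Put $\eps(K)=(-1)^{u(v)}$ if $K=\{(e,0),(e,1)\}$ with $e\in E(v)$, $v\in V$, and put $\eps(K)=1$ for all other checks. Since $u$ is a solution, for every $c\in C$ we have
\begin{equation}\label{prod}
\prod_{K\subseteq I(c,j)}\eps(K)=
\begin{cases}(-1)^{\kappa(c)},&j=0,\\ 1,&j\neq 0.\end{cases}
\end{equation}
Each site of the cell $(c,j)$ lies in exactly two of the checks in this product. Regard the elements of $\F_3$ as the integers $0,\pm1$, and put
$$D_K(\alpha,\beta)=\prod_{k\in K}(\alpha_k-\beta_k)\in\{0,\pm1\},$$
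where the differences are taken in $\F_3$.

Let $\D$ be the coherent configuration on $\Gamma$ generated by the following relations.

\smallskip
$(G1)$ The basis relations of $\B$, and for each $j\in\mathbb{Z}_3$ the map $\pi_j$ taking the points of every cell $(x,j)$ to $x$.

\smallskip
$(G2)$ The relation $h$ of pairs of points in one cell which differ at exactly one site. Adjacency and the distance $d(\alpha,\beta)$ always refer to $h$.

\smallskip
$(G3)$ The relations $t_j^1,t_j^2,t_j^3$ for $j\in\mathbb{Z}_3$, and $t_j^4$ for $j=0,1$. Each consists of all pairs $(\alpha,\beta)$ which lie in the indicated cells and agree at the indicated site, where $e=(v,c)$ runs over $E$:
$$
\begin{array}{c|cccc}
 & t_j^1&t_j^2&t_j^3&t_j^4\\ \hline
\text{cell of }\alpha&(v,j)&(v,j)&(v,j)&(c,j)\\
\text{cell of }\beta&(c,j)&(c,j)&(c,j+1)&(c,j+1)\\
\text{site}&(e,j)&(e,j+1)&(e,j+1)&c
\end{array}
$$

$(G4)$ The relations $g^+$ and $g^-$. Here $g^\pm$ consists of the pairs $(\alpha,\beta)$ in one cell such that the support of $\alpha-\beta$ is a check $K$ and $\eps(K)D_K(\alpha,\beta)=\pm1$.

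\begin{lemm}\label{hidden}
The set $\Sigma$ is a union of fibers of $\D$, and the restriction of $\D$ to it is $\B$. Every cell lies in a single fiber.
\end{lemm}

\begin{proof}
In this proof we treat every $x\in\Sigma$ as an additional cell $(x,*)$ with no sites. Let $\sigma=(x,j)$ and $\sigma'=(x',j)$, where $x$ and $x'$ are in the same fiber of $\B$. If $j\neq *$, a bijection $E(x)\to E(x')$ preserving the basis relations of $\B$ gives bijections $k\mapsto k'$ on sites and $K\mapsto K'$ on checks. A \emph{match} from $\sigma$ to $\sigma'$ is such a bijection together with signs $\mu_k=\pm1$, $k\in I(\sigma)$, satisfying
\begin{equation}\label{match}
\eps(K')=\eps(K)\prod_{k\in K}\mu_k
\end{equation}
for all checks $K\subseteq I(\sigma)$. For $j=*$ there is one match, the empty map. A match $f$ acts on vectors by $(f\alpha)_{k'}=\mu_k\alpha_k$.

Fix the bijection, and let $J=I(\sigma)\cap I(\tau)$ for some cell $\tau$. We claim:

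\smallskip
$(*)$ \emph{any signs on $J$ satisfying Eq.~\eqref{match} for the checks inside $J$ extend to a match.}

\smallskip
If $J\neq I(\sigma)$ then $J$ is empty, a single site $(e,l)$, an edge check, or the set of all sites of one level, together with $x$ when $x\in C$. For $x\in V$, Eq.~\eqref{match} says that $\mu$ is constant on each of the two levels and prescribes the product of these constants. So $(*)$ is clear. For $x\in C$, extend the signs so that Eq.~\eqref{match} holds for all edge checks. If $x\in J$ then it already holds for one equation check; otherwise choose $\mu_x$ to achieve this. It then holds for the other equation check as well, by Eq.~\eqref{prod} and because each site lies in two checks. This proves $(*)$.

Let $\alpha,\beta,\alpha',\beta'$ lie in cells $\sigma=(x,j)$, $\tau=(y,l)$, $\sigma'=(x',j)$, $\tau'=(y',l)$ respectively. Write $(\alpha,\beta)\approx(\alpha',\beta')$ if $r(x,y)=r(x',y')$ and some match $f$ from $\sigma$ to $\sigma'$ takes $I(\sigma)\cap I(\tau)$ onto $I(\sigma')\cap I(\tau')$ and takes $\alpha-\beta$ to $\alpha'-\beta'$ on these sets. By $(*)$, there is then a match $\tilde f$ from $\tau$ to $\tau'$ which agrees with $f$ on the common sites. Thus $\approx$ is an equivalence relation compatible with transposition. The diagonal and the generators $(G1)$--$(G4)$ are unions of its classes. Its classes on $\Sigma^2$ are the basis relations of $\B$, and the diagonal of each cell lies in one class. So it suffices to prove that the classes form a coherent configuration.

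Let $(\alpha,\beta)\approx(\alpha',\beta')$. Choose a permutation $z\mapsto z'$ of $\Sigma$ with
$$r(x,z)=r(x',z'),\qquad r(z,y)=r(z',y').$$
If $x=y$ and $j,l\neq *$, choose it to agree with the bijection $E(x)\to E(x')$ given by $f$. Consider a cell $\omega=(z,i)$, and put $\omega'=(z',i)$ and $T=I(\sigma)\cap I(\tau)\cap I(\omega)$. Note that $T$ is empty if and only if the analogous set $T'$ is empty.

We need matches $f_1$ from $\sigma$ to $\sigma'$ and $f_2$ from $\tau$ to $\tau'$ which take the sites shared with $\omega$ onto the sites shared with $\omega'$ and agree with $f$ on $T$. If $T$ is empty then they exist by $(*)$ with $J=\varnothing$. Otherwise $x=y$, or else $x$ and $y$ are joined by an edge and $z\in\{x,y\}$. In both cases $f_1=f$ and $f_2=\tilde f$ are as required.

For $\gamma\in\omega$, define $\gamma'\in\omega'$ by
\begin{align*}
\gamma'-\alpha'&=f_1(\gamma-\alpha)\quad\text{on }I(\sigma')\cap I(\omega'),\\
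\gamma'-\beta'&=f_2(\gamma-\beta)\quad\text{on }I(\tau')\cap I(\omega'),
\end{align*}
and copy the remaining entries along any fixed bijection of the remaining sites. The two formulas agree on $T'$ because $f(\alpha-\beta)=\alpha'-\beta'$. We obtain a permutation $\gamma\mapsto\gamma'$ of $\Gamma$ with $(\alpha,\gamma)\approx(\alpha',\gamma')$ and $(\gamma,\beta)\approx(\gamma',\beta')$, which proves coherence.
\end{proof}

\subsection{Association scheme}
Number the fibers of $\D$ as $\Delta_i$, $i\in\mathbb{Z}_\nu$, with $\Delta_0=\Omega$. The sets
$$\Lambda_k=\prod_{j\in\mathbb{Z}_\nu}\Delta_{j+k},\qquad k\in\mathbb{Z}_\nu,$$
are fibers of the tensor power $\D^{\otimes\nu}$. Let $\Z$ be the restriction of this power to their union $\Lambda$. The cyclic shift of coordinates permutes the basis relations of $\Z$ and permutes its fibers regularly. So the unions of its orbits on basis relations form an association scheme $\Y$ on $\Lambda$. This is a homogeneous component of the exponentiation of $\D$ by a cyclic group (see~\cite{CP}).

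Call two points equivalent if they lie in the same set $\Lambda_k$ and agree in all coordinates except possibly the one with index $-k$. This defines a parabolic $e_\X$ of $\Y$. By Lemmas~\ref{labels} and~\ref{hidden}, the subscheme on each of its classes is isomorphic to $\X$. Further, $|\Sigma|=n^{O(1)}$, every cell has at most $3^{2|\Sigma|+1}$ points, and $\nu\leq4|\Sigma|$ by Lemma~\ref{hidden}. Hence $|\Lambda|\leq|\Gamma|^\nu\leq 2^{n^{O(1)}}$.

\subsection{$S$-ring}\label{sring}
Now we describe the schemes of Theorem~\ref{prim}. Consider the projective plane over $\F_q$ and its Fano subplane over $\F_2$. Let $\mathsf{P}_1$ be the set of seven points of the subplane, $\mathsf{P}_2$ the set of the other points on its seven lines, and $\mathsf{P}_3$ the set of the remaining $(q-2)(q-4)$ points. Let $\mathsf{L}_1,\mathsf{L}_2,\mathsf{L}_3$ be the sets of lines containing $3$, $1$, $0$ points of $\mathsf{P}_1$ respectively. A line in $\mathsf{L}_k$ contains $n_{ki}$ points of $\mathsf{P}_i$, where
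\begin{equation}\label{table}
(n_{ki})=\begin{pmatrix}3&q-2&0\\1&4&q-4\\0&7&q-6\end{pmatrix}.
\end{equation}
Dually, a point in $\mathsf{P}_k$ lies on $n_{ki}$ lines of $\mathsf{L}_i$.

Let $G$ be the additive group of $3\times m$ matrices over $\F_q$. Let $X_i$ and $Y_k$ be the sets of matrices whose column spaces belong to $\mathsf{P}_i$ and $\mathsf{L}_k$ respectively, and let $Z$ be the set of matrices of rank~$3$. For $W\leq\F_q^3$, denote by $G_W$ the subgroup of matrices with all columns in $W$. It is generated by the matrices with column space exactly $W$, because $\GL(W)\times\GL_m(q)$ acts irreducibly on it. The sum of a set $X\subseteq G$ in the group ring is denoted by $\underline{X}$.

\begin{lemm}\label{ring}
The sets $\{0\}$, $X_1,X_2,X_3$, $Y_1,Y_2,Y_3$, $Z$ are the basic sets of an $S$-ring over $G$. The corresponding Cayley scheme $\M$ is symmetric and primitive.
\end{lemm}

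\begin{proof}
Put $\mathbf{p}_i=\sum_{W\in\mathsf{P}_i}\underline{G_W}$ and $\mathbf{l}_k=\sum_{W\in\mathsf{L}_k}\underline{G_W}$. By the dual form of Eq.~\eqref{table}, the sums of the eight sets span the same module as $\underline{\{0\}}$, $\underline{G}$, and the six elements $\mathbf{p}_i$, $\mathbf{l}_k$. Since $\underline{G_W}\cdot\underline{G_{W'}}=|G_{W\cap W'}|\,\underline{G_{W+W'}}$, modulo multiples of $\underline G$ we have
$$\mathbf{p}_i\mathbf{p}_j=\delta_{ij}q^m\mathbf{p}_i+\sum_k(n_{ki}n_{kj}-\delta_{ij}n_{ki})\mathbf{l}_k,\quad
\mathbf{p}_i\mathbf{l}_k=q^mn_{ki}\mathbf{l}_k,\quad
\mathbf{l}_k\mathbf{l}_{k'}=\delta_{kk'}q^{2m}\mathbf{l}_k.$$
So this module is a ring. The scheme is symmetric because $G$ has exponent~$2$. The members of each set $\mathsf{P}_i$ or $\mathsf{L}_k$ span $\F_q^3$. Hence every nontrivial basic set generates $G$, and $\M$ is primitive.
\end{proof}

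\section{Proof of Theorem~\ref{main}}

We first prove two facts about the Hamming graph on $\F_3^k$. Here a \emph{line} is a triple of points differing in a single coordinate, and a \emph{hyperplane} of direction $a$ is a set given by fixing the $a$th coordinate. Call a set $U$ \emph{flat} if each point of $U$ has exactly two neighbors outside $U$ and each point outside $U$ has exactly one neighbor in $U$.

\begin{lemm}\label{flat}
Let $t\subseteq\F_3^k\times\F_3^l$, and suppose that all sets $\alpha t$ and $\beta t^*$ are flat. Then there are coordinates $a,b$ and a permutation $f$ of $\F_3$ such that $t=\{(\alpha,\beta):\beta_b=f(\alpha_a)\}$.
\end{lemm}

\begin{proof}
A flat set $U$ contains every line which it meets twice. So for $\alpha\in U$, exactly one line through $\alpha$ leaves $U$. Let $a$ be its direction and $\mathbf{e}_a$ the corresponding unit vector. If $\alpha'\in U$ is adjacent to $\alpha$ then $\alpha'+\mathbf{e}_a\notin U$, since otherwise $\alpha+\mathbf{e}_a$ has two neighbors in $U$. So the direction at $\alpha'$ is also $a$. It follows that $U$ is the hyperplane of direction $a$ through $\alpha$.

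Let $\{\alpha,\alpha',\alpha''\}$ be a line. A hyperplane $\beta t^*$ containing two of its points contains the third. So the three pairwise intersections of $\alpha t$, $\alpha' t$, $\alpha'' t$ coincide. If the first two hyperplanes had different directions then the third would contain their intersection and hence be equal to one of them, a contradiction. By connectivity, all sets $\alpha t$ have the same direction $b$. Similarly, all sets $\beta t^*$ have the same direction $a$, and the lemma follows.
\end{proof}

\begin{lemm}\label{signs}
Let $M$ be a real matrix indexed by $\F_3^I$ which commutes with the adjacency matrix $H$ of the Hamming graph. Suppose that whenever $\alpha_k\neq\beta_k$, replacing one of $\alpha_k,\beta_k$ with the third element of $\F_3$ changes the sign of $M(\alpha,\beta)$. Then there are constants $\eps_K$, $K\subseteq I$, such that $M(\alpha,\beta)=\eps_KD_K(\alpha,\beta)$ if $K$ is the support of $\alpha-\beta$.
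\end{lemm}

\begin{proof}
The second condition gives $M(\alpha,\beta)=\eps_K(\alpha)D_K(\alpha,\beta)$, where the function $\eps_K$ depends only on the coordinates outside $K$. Let $\alpha-\beta$ be the characteristic vector of a set $T$. In $(HM-MH)(\alpha,\beta)$, the terms coming from a coordinate outside $T$ cancel in pairs, and so do the terms in which a coordinate in $T$ takes the third value. Therefore
$$\sum_{k\in T}\bigl(\eps_{T\setminus\{k\}}(\beta)-\eps_{T\setminus\{k\}}(\alpha)\bigr)=0.$$
Fix the coordinates outside $T$. The $k$th summand is then a function of $\alpha_k$ alone, and its three values add up to zero. The identity shows that this function is constant, so it vanishes. Thus $\eps_K$ does not depend on any coordinate $k\notin K$.
\end{proof}

Let $\varphi$ be an algebraic isomorphism from $\D$ to a coherent configuration $\D'$. By Lemmas~\ref{labels} and~\ref{hidden}, it restricts to algebraic isomorphisms from $\X$, $\B_0$, $\B$ to some $\X'=(\Omega',S')$, $\B_0'$, $\B'$. The images $V'$, $C'$, $E'$, $\kappa'$ of $V$, $C$, $E$, $\kappa$ define a linear system, which we call the \emph{image system}. The next three lemmas show that $\varphi$ is induced by a bijection of points.

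\begin{lemm}\label{base}
If $u'$ is a solution of the image system then some isomorphism from $\B$ to $\B'$ induces $\varphi$ and takes $u$ to $u'$. Moreover, $\aut(\B)$ fixes $\Omega$ pointwise.
\end{lemm}

\begin{proof}
By $(F1)$, the relations $\rho_{N,N'}^\varphi$ are maps which compose in the same way as the maps $\rho_{N,N'}$. Over each $x\in\Omega'$ there are two points with a given name $p$; denote them by $(x,p,0)$ and $(x,p,1)$ in any order. There are four points over $x$ with a given name $L\in\mathcal{L}$. Any two of them have the same image under exactly one of the three maps $\rho_{L,p}^\varphi$. So they correspond to four vectors in $\F_2^L$ at mutual distance~$2$, that is, to all vectors of one parity. Thus $\B_0'=\B_0(\X',\theta')$ for some $\theta'$, and $\varphi$ respects the generators.

The bijections between the families and their indexing sets are relations of $\B$. Hence the image system is the system \eqref{e1}--\eqref{e4} written for $\B_0'$. In it, the first sum in Eq.~\eqref{e4} is over $y\in xs^\varphi$. The parameters $i,j\in\Omega$, the coefficients $\theta_i(L)$, and the condition $(i,j)\in s$ remain unchanged.

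Let $a,b$ denote the values given by $u'$. Fix $x\in\Omega'$ and $i\in\Omega$. By Eq.~\eqref{e2}, there is $z\in\F_2^P$ with $b((x,p,w),i)=a(x,i)w+z_p$. Now Eq.~\eqref{e3} reads
\begin{equation}\label{coset}
\partial z=a(x,i)(\theta'_x+\theta_i).
\end{equation}
By the choice of the vectors $\theta_i$ and Eq.~\eqref{e1}, the equality $a(x,i)=1$ holds for exactly one index $i=\lambda(x)$. For the other indices $z=0$, because $\partial$ is injective. For $i=\lambda(x)$, rename every point $(x,N,w)$ as $(x,N,w+z|_N)$. After this $\theta'_x=\theta_{\lambda(x)}$ and $b((x,p,w),i)=a(x,i)w$ for all $i$.

Let $j\neq\lambda(x)$ and $s=r(\lambda(x),j)$. The second sum in Eq.~\eqref{e4} equals $1$, so $\lambda(y)=j$ for some $y\in xs^\varphi$. Thus $\lambda:\Omega'\to\Omega$ is surjective, hence bijective, and $\lambda^{-1}$ induces $\varphi$ on $\X$. By $(F2)$, the map $(x,N,w)\mapsto(\lambda^{-1}(x),N,w)$ induces $\varphi$ on $\B_0$. Its extension to the families is the required isomorphism.

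Finally, an automorphism of $\B$ takes $u$ to a solution of the original system. By Eq.~\eqref{coset} with $\theta'=\theta$, every such solution has $a(x,i)=\delta_{xi}$. So the automorphism fixes each $x\in\Omega$.
\end{proof}

\begin{lemm}\label{coord}
The points of $\D'$ can be renamed so that the images of the relations $(G1)$--$(G3)$ are the relations $(G1)$--$(G3)$ constructed from $\B'$ and the image system.
\end{lemm}

\begin{proof}
Define the cell $(x,j)$ of $\D'$ as the preimage of $x$ under the map $\pi_j^\varphi$. By $(F1)$, the relation $h^\varphi$ makes it a distance-regular graph with the intersection array of the Hamming graph $H(k,3)$, where $k=|I(x,j)|$. By Egawa's theorem~\cite{Eg}, the graph $H(k,q)$ is determined by its intersection array if $q\neq4$. So we may identify the cell with $\F_3^k$.

Flatness is a three-variable condition. Hence Lemma~\ref{flat} applies to the image of each relation in $(G3)$ and each pair of cells joined by it. It selects one coordinate in each of the two cells. In the rest of the proof we omit $\varphi$ from the notation.

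For $e=(v,c)$, give the marks $(e,j)$ and $(e,j+1)$ to the coordinates of the cells $(v,j)$ and $(c,j)$ selected by $t_j^1$ and $t_j^2$ respectively. Give the mark $c$ to the coordinates of $(c,0)$ and $(c,1)$ selected by $t_0^4$, and to the coordinate of $(c,2)$ selected by $t_1^4$. For any two adjacent points of a cell, one of the relations used to mark this cell joins some third point to exactly one of them. This is true in $\D$, and so in $\D'$ by $(F1)$. Thus every coordinate is marked. A cell has as many marks as coordinates, so the marks identify its coordinates with $I(x,j)$.

The following statements also pass from $\D$ to $\D'$:
\begin{itemize}
\item for each $\beta\in(c,j)$ there is $\beta'\in(c,j+1)$ with $\beta(t_j^2)^*=\beta'(t_j^3)^*$;
\item for each $\alpha\in(v,j)$ there is $\alpha'\in(v,j+1)$ with $\alpha t_j^3=\alpha't_{j+1}^1$;
\item for each $\beta\in(c,0)$ there is $\beta'\in(c,2)$ with $\beta t_0^4=\beta'(t_1^4)^*$.
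\end{itemize}
The first two show that $t_j^3$ selects the coordinate $(e,j+1)$ in both $(v,j)$ and $(c,j+1)$. The third shows that $t_1^4$ selects the coordinate $c$ in $(c,1)$.

The relations $(G3)$ comparing a given site join the cells containing it into a path. This path is $(c,j)$, $(v,j)$, $(c,j+1)$, $(v,j+1)$ for the site $(e,j+1)$, and $(c,0)$, $(c,1)$, $(c,2)$ for the site $c$. Renaming the values along each path, we make all permutations $f$ from Lemma~\ref{flat} trivial.
\end{proof}

\begin{lemm}\label{solution}
The image system has a solution $u'$ such that, after a further renaming, $\varphi$ takes all relations $(G1)$--$(G4)$ to those constructed from $\B'$, the image system, and $u'$.
\end{lemm}

\begin{proof}
Let $\alpha$ and $\alpha'$ lie in a cell $(x,j)$. From $(G1)$--$(G3)$ one can define with three variables their distance and the property that they agree on a given level; the latter means that they have the same neighbors in $t_j^1$ or in $t_j^2$. They differ at both sites of some edge check if and only if some point is joined to $\alpha$ by both $t_j^1$ and $t_j^2$ and to $\alpha'$ by neither. The support of $\alpha-\alpha'$ is an edge check exactly when this holds and $d(\alpha,\alpha')=2$. It is a check of another kind exactly when the points agree on one level and their distance is $2$ for $x\in V$, or $|E(x)|+1$ for $x\in C$. By $(F1)$ and Lemma~\ref{coord}, the relation $(g^+\cup g^-)^\varphi$ therefore consists of the pairs in one cell whose difference has a check as its support.

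Let $M$ be the difference of the adjacency matrices of $g^+$ and $g^-$. On each cell it is invariant under translations, so it commutes with $H$. It also satisfies the second condition of Lemma~\ref{signs}. This is a three-variable condition, since it concerns replacing a point by a neighbor at the same distance from the other point. So Lemma~\ref{signs} applies to $M^\varphi$ on each cell $\sigma$ of $\D'$. It gives a sign $\eps_\sigma(K)$ for every check $K\subseteq I(\sigma)$.

Let us show that this sign does not depend on $\sigma$. Consider the pairs of cells $(\sigma,\tau)$ of one of the forms
$$((v,j),(c,j))\text{ with }(v,c)\in E,\qquad((v,j),(v,j+1)),\qquad((c,j),(c,j+1)).$$
Let $R$ be the adjacency matrix of the relation ``$\alpha\in\sigma$ and $\beta\in\tau$ agree on $J=I(\sigma)\cap I(\tau)$''. This relation is definable from $(G1)$--$(G3)$ with three variables. In the first case it is $t_j^1\cap t_j^2$. In the other cases we use the equalities of neighborhoods listed in the proof of Lemma~\ref{coord}, and the relations $t_0^4$, $t_1^4$, or their composition, for the site $c$.

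In the sum defining $(MR)(\alpha,\beta)$, the terms $M(\alpha,\gamma)$ with $\gamma$ differing from $\alpha$ outside $J$ cancel. Let $K$ be the support of $(\alpha-\beta)|_J$. Then this entry is $\eps_\sigma(K)D_K(\alpha,\beta)$ if $K$ is a check, and zero otherwise. The same holds for $RM$, with $\eps_\tau$ in place of $\eps_\sigma$. This computation is valid in both $\D$ and $\D'$. In $\D$ it gives $MR=RM$. Hence $M^\varphi R^\varphi=R^\varphi M^\varphi$, and every check $K$ of $\D'$ has a single sign $\eps'(K)$.

Now let $\alpha$ and $\beta$ differ at all sites of a cell. Call a check $K$ of this cell \emph{negative} if $\eps(K)D_K(\alpha,\beta)=-1$. The negative checks correspond bijectively to the points $\gamma\in\alpha g^-$ with $d(\alpha,\gamma)+d(\gamma,\beta)=d(\alpha,\beta)$. So their number is definable with three variables. In a cell $(v,j)$ of $\D$, it is zero for some pair $(\alpha,\beta)$. In a cell $(c,j)$, it is even if and only if the product of the signs of all checks is $1$, because every site lies in two checks. By $(F1)$, we obtain two conclusions about $\D'$:
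\begin{itemize}
\item for every cell $(v,j)$ there are signs $\zeta_k$, $k\in I(v,j)$, such that $\eps'(K)=\prod_{k\in K}\zeta_k$ for all checks $K$ of this cell;
\item Eq.~\eqref{prod} holds for $\eps'$ and $\kappa'$.
\end{itemize}

We may multiply the values at a site by $-1$ in all cells containing it. This preserves $(G1)$--$(G3)$ and changes the signs of the checks containing the site. By the first conclusion, such changes make the signs of all variable checks equal to $1$. Then all edge checks of a cell $(v,j)$ have the same sign. By negating whole levels of $E'(v)\times\mathbb{Z}_3$, we make this sign equal to $1$ for $j=1,2$. Write it as $(-1)^{u'(v)}$ for $j=0$.

For $c\in C'$, let $\eta_j$ be the sign of its equation check of level $j$. The second conclusion gives
$$\eta_1\eta_2=\eta_2\eta_0=1,\qquad \eta_0\eta_1\prod_{v:\,(v,c)\in E'}(-1)^{u'(v)}=(-1)^{\kappa'(c)}.$$
So $\eta_0=\eta_1=\eta_2$ and $u'$ is a solution. Negating the site $c$ if necessary, we make all $\eta_j$ equal to $1$. Now $\eps'$ is the sign function constructed from $u'$.
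\end{proof}

The isomorphism from Lemma~\ref{base}, taken for the solution $u'$ of Lemma~\ref{solution}, extends naturally to sites and cells. The extension takes every generator of $\D$ to its image under $\varphi$. By $(F2)$, it induces $\varphi$. Thus $\D$ is separable.

\begin{lemm}\label{homog}
The scheme $\Y$ is separable, and no two points of a class of $e_\X$ lie in the same orbit of $\aut(\Y)$.
\end{lemm}

\begin{proof}
For every basis relation $y$ of $\Y$, there is $\operatorname{sh}(y)\in\mathbb{Z}_\nu$ such that $y$ is the union of basis relations $y_k\subseteq\Lambda_k\times\Lambda_{k+\operatorname{sh}(y)}$ of $\Z$, one for each $k$. If $c_{yy'}^{y''}\neq0$ then $\operatorname{sh}(y'')=\operatorname{sh}(y)+\operatorname{sh}(y')$.

Let $\psi$ be an algebraic isomorphism from $\Y$ to a scheme on a set $\Lambda'$. Fix a point $\alpha\in\Lambda'$, and let $\Lambda'_k$ be the union of the sets $\alpha y^\psi$ with $\operatorname{sh}(y)=k$. Then every relation $y^\psi$ is the union of its intersections $y_k^\psi$ with the sets $\Lambda_k'\times\Lambda'_{k+\operatorname{sh}(y)}$. For a fixed pair of points, all points counted by an intersection number lie in one set $\Lambda_k'$. So the relations $y_k^\psi$ form a coherent configuration $\Z'$, and $y_k\mapsto y_k^\psi$ is an algebraic isomorphism from $\Z$ to $\Z'$.

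Having the same $j$th coordinate is a parabolic of $\Z$, and the quotient modulo it is $\D$. Apply the separability of $\D$ to the induced algebraic isomorphism of quotients. We get a map $p_j:\Lambda'\to\Gamma$ which takes each $y_k^\psi$ into the $j$th tensor factor of $y_k$. So the map $(p_j)_j$ takes each $y_k^\psi$ into $y_k$. In particular, it maps $\Lambda'$ injectively to $\Lambda$. Since $|\Lambda'|=|\Lambda|$, it is a bijection, and its inverse induces $\psi$.

Suppose that an automorphism of $\Y$ takes $\alpha\in\Lambda_k$ to a point in the same class of $e_\X$. Then it preserves all fibers of $\Z$, and so lies in $\aut(\Z)$. On the coordinate with index $-k$ it induces an automorphism of $\D$, which fixes $\Omega$ pointwise by Lemma~\ref{base}. Hence it fixes $\alpha$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Proof of Theorem~\ref{prim}}

We use the notation of Section~\ref{sring}. Denote by $x_i$ and $y_k$ the basis relations of $\M$ corresponding to $X_i$ and $Y_k$. The graph on $G$ with edge set $x_1\cup x_2\cup x_3$ is the bilinear forms graph. It is distance-regular, and the distance between two matrices is the rank of their difference. Its largest cliques are the cosets of the subgroups $G_p$, where $p$ is a point of the plane. Two adjacent vertices lie in a unique such coset and have $q^3-q$ common neighbors outside it (see~\cite[Section~9.5]{BCN}).

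Suppose that the column space of $B-A$ is a line $L$. For distinct points $p,p'\in L$ we have $G_L=G_p\oplus G_{p'}$. So the common neighbors of $A$ and $B$ correspond bijectively to the ordered pairs of distinct points $p,p'\in L$; the neighbor for $(p,p')$ is the unique element of
\begin{equation}\label{common}
(A+G_p)\cap(B+G_{p'}).
\end{equation}

\begin{lemm}
The scheme $\M$ is separable.
\end{lemm}

\begin{proof}
Let $\varphi$ be an algebraic isomorphism from $\M$ to a scheme $\M'$. By Metsch's theorem~\cite{Me} (see also~\cite{GK}), the bilinear forms graph on the $d\times m$ matrices over $\F_q$ is determined by its intersection array if $d\geq3$, $q\geq3$, and $m\geq d+3$. So we may assume that $\M'$ is a scheme on $G$ and that $\varphi$ fixes each distance relation of the bilinear forms graph. Give an edge the color $i$ if it lies in $x_i^\varphi$.

We have $c_{x_ix_i}^{x_i}\geq q^m-2$. So if an edge at $A$ inside $A+G_p$ has color $i$ then at least $q^m-2-(q^3-q)>q^m/2$ edges at $A$ inside this coset have color $i$. Therefore all edges at $A$ in the coset have the same color. Since this holds at every vertex, the whole coset has one color, which we denote by $f_A(p)$.

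Let $(A,B)\in y_k^\varphi$, and let $L$ be the column space of $B-A$. Denote by $\mu_{ij}$ the number of points $p\in L$ with $f_A(p)=i$ and $f_B(p)=j$. Put $\mu_i=\sum_j\mu_{ij}$ and $\mu'_j=\sum_i\mu_{ij}$. Computing $c_{x_ix_j}^{y_k}$ in both schemes by means of Eq.~\eqref{common}, we obtain
$$\mu_i\mu'_j-\mu_{ij}=n_{ki}n_{kj}-\delta_{ij}n_{ki}.$$
Summation over $j$ gives $q\mu_i=qn_{ki}$. Similarly $\mu'_j=n_{kj}$, and hence
\begin{equation}\label{diag}
\mu_{ij}=\delta_{ij}n_{ki}.
\end{equation}
Thus $f_A$ and $f_B$ agree on $L$. The matrices of rank $2$ whose column space contains a given point $p$ generate $G$. So $f_A(p)$ does not depend on $A$.

Let $\mathsf{P}_i'$ be the set of points of color $i$. Comparing valencies, we get $|\mathsf{P}_i'|=|\mathsf{P}_i|$. By Eqs.~\eqref{table} and~\eqref{diag}, every line contains $3$, $1$, or $0$ of the seven points of $\mathsf{P}_1'$. So $\mathsf{P}_1'$ is a Fano subplane, and consists of a quadrangle and its three diagonal points. The group $\GL_3(q)$ is transitive on quadrangles and acts on the bilinear forms graph. So we may assume that $\mathsf{P}_1'=\mathsf{P}_1$.

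Now Eq.~\eqref{diag} shows that $k$ is determined by $|L\cap\mathsf{P}_1|$, and hence $y_k^\varphi=y_k$. A line in $\mathsf{L}_1$ has no points of color $3$, so $\mathsf{P}_2\subseteq\mathsf{P}_2'$. Therefore $\mathsf{P}_i'=\mathsf{P}_i$ and $x_i^\varphi=x_i$ for all $i$. Thus, after our identifications, $\varphi$ is induced by the identity map.
\end{proof}

An automorphism of $\M$ fixing $0$ permutes the largest cliques $G_p$ through $0$, and so it permutes the points of the plane. By Eq.~\eqref{common}, three points are collinear if and only if some vertex at distance $2$ from $0$ has neighbors in all three corresponding cliques. So the induced permutation is a collineation which preserves $\mathsf{P}_1$. There are at most $168\ell$ such collineations, because the pointwise stabilizer of a quadrangle is isomorphic to $\aut(\F_q)$. Hence $x_3$ splits into at least
$$\frac{|\mathsf{P}_3|}{168\ell}=\frac{(q-2)(q-4)}{168\ell}$$
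orbits of $\aut(\M)$. This number exceeds $1$ for $\ell\geq6$, so $\M$ is nonschurian. Together with Lemma~\ref{ring}, this proves Theorem~\ref{prim}.

\end{document}
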